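# Sharp σ_k Penrose inequalities for conformally hyperbolic metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Wei bounded the mass of a conformally flat, asymptotically hyperbolic 4-ball with $\sigma_2\ge 3/2$ in terms of its cone points. We prove a sharp inequality of this kind for $\sigma_{n/2}$ in every even dimension $n\ge4$. In dimension four it is strictly stronger than theirs whenever there are at least two cone points, and the ratio of the two bounds is unbounded. It follows from a sharp inequality between mass and renormalized volume, valid for all $n\ge3$, all $k\le (n+1)/2$ and arbitrary compact singular sets. We also show that the four-dimensional inequality fails without conformal flatness.

## 1. Introduction

### 1.1 Setting

Let $n\ge3$ and let $h=dr^2+\sinh^2 r\,g_S$ be the metric of $\mathbb H^n$ in polar coordinates about a point $o$. Here $g_S$ is the metric of the unit sphere $S^{n-1}$, whose volume we denote by $\omega$. For a metric $g$ with Schouten tensor $A_g$, put
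$$W_g=-2A_g,\qquad S_k(g)=\binom nk^{-1}\sigma_k(g^{-1}W_g).$$
Thus $W_h=h$ and $S_k(h)=1$. For $n=4$, the condition $S_2\ge1$ means $\sigma_2(g^{-1}A_g)\ge 3/2$. The Gårding cone $\Gamma_k$ is the component of $\{\sigma_k>0\}$, in the space of symmetric endomorphisms, that contains the identity.

We call $g=e^{2\phi}h$ **conformally hyperbolic** if it satisfies the following condition.

**(H1)** $\phi\in C^2(\mathbb H^n\setminus Z)$ for a compact, possibly empty, set $Z$. The function $e^\phi$, extended by $0$ on $Z$, is continuous. As $r\to\infty$, $\phi(r,\theta)\sinh^n r$ converges uniformly to a function $f(\theta)$.

For such a metric define
$$m=\frac1\omega\int_{S^{n-1}} f,\qquad 
\mathfrak m=\Big(m^2-\Big|\frac1\omega\int_{S^{n-1}} f(\theta)\,\theta\Big|^2\Big)^{1/2},\qquad 
V(g)=\frac1\omega\int_{\mathbb H^n}(1-e^{n\phi})\,dv_h .$$
The number $m$ is the mass used by Fang and Wei, and $-\omega V$ is the renormalized volume. Up to a constant, $\mathfrak m$ is the Lorentzian length of the mass vector of [W, CH]. Under our curvature assumptions $f\le0$ (see §3), so $\mathfrak m$ is real and
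$$-m\ge\mathfrak m\ge0 .$$

We call $g$ **conic**, with orders $\beta_1,\dots,\beta_N>0$, if in addition $Z=\{p_1,\dots,p_N\}$ with $N\ge0$, and:

**(H2)** $|\nabla^j(\phi-\beta_i\log\rho_i)|=o(\rho_i^{-j})$ for $j=1,2$, as $\rho_i=\operatorname{dist}_h(\cdot,p_i)\to0$.

**(H3)** $|\nabla\phi|_h=o(e^{-(n-1)r})$ and $|\nabla_S^2\phi|_{g_S}=o(e^{2r})$ as $r\to\infty$, where $\nabla_S$ is the connection of $g_S$.

In (H2) one may equally use the Euclidean distance of the ball model, because the ratio of the two distances is smooth and positive.

### 1.2 Previous results

Fang and Wei [FW2] treat $n=4$, $k=2$. Their metrics are conic in our sense. Indeed, (H2) is the first lemma of their §4, and (H1) and (H3) follow from their Definition 1, since their variable $s$ satisfies $\sinh s\,\sinh r=1$. They prove that $S_2\ge1$ implies
$$-m\ \ge\ F:=\frac1{20}\Big[z^2(z+2)^2+\Big(\frac83z+4\Big)\Big(\sum_i\beta_i^2-z^2\Big)\Big],\qquad z=\Big(\sum_i\beta_i^3\Big)^{1/3}.\tag{1.1}$$
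Equality holds only for the radial solutions of Chang, Han and Yang [CHY]. (The factor $1/20$ is omitted from the general formula in their main theorem. It appears in their one-point case and in their §4, and the radial solutions force it.)

Their proof uses level sets of the conformal factor and the isoperimetric inequality. They leave open both higher dimensions and metrics that are not conformally flat. To my knowledge, (1.1) is the best result so far on this problem. Volume comparison under the opposite curvature condition $R\ge-n(n-1)$ is studied in [BC, DKM].

### 1.3 New results

The radial solutions of [CHY] that we need are
$$g_M=\frac{dx^2}{Y_M(x)^2}+x^2g_S,\qquad Y_M(x)=\sqrt{1+x^2(1+Mx^{-n})^{1/k}},\qquad x>0,\quad M\ge0 .\tag{1.2}$$
They satisfy $S_k=1$ and $f\equiv -M/(2k(n+1))$, and $g_0=h$. When $n=2k$ and $M>0$, the metric $g_M$ has one cone point, whose order $\beta$ satisfies $(\beta(\beta+2))^k=M$.

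**Theorem A (Penrose inequality).** *Let $n=2k\ge4$ and let $g$ be conic with $S_k(g)\ge1$. Put*
$$G(\beta)=\int_0^\beta\big(\xi(\xi+2)\big)^{k-1}d\xi .$$
*Then $S_k(g)-1$ is integrable. If $B\ge0$ is defined by*
$$G(B)=\sum_{i=1}^NG(\beta_i)+\frac1\omega\int (S_k(g)-1)\,dv_g,$$
*then*
$$-m\ \ge\ \mathfrak m\ \ge\ \frac{\big(B(B+2)\big)^{n/2}}{n(n+1)} .\tag{1.3}$$
*Equality holds in the second inequality if and only if $N\le1$ and $g$ is one of the metrics $g_M$, up to an isometry of $\mathbb H^n$. Moreover, in the ball model, for every $i$ and $\theta$,*
$$-f(\theta)\ \ge\ \frac{\big(\beta_i(\beta_i+2)\big)^{n/2}}{n(n+1)}\Big(\frac{1-|p_i|^2}{|\theta-p_i|^2}\Big)^n .\tag{1.4}$$

For $n=4$, dropping the nonnegative integral gives
$$-m\ \ge\ \mathfrak m\ \ge\ \frac{B_0^2(B_0+2)^2}{20},\qquad\text{where}\quad B_0^3+3B_0^2=\sum_i(\beta_i^3+3\beta_i^2),\quad B_0\ge0.\tag{1.5}$$
We show in §6 that this bound is strictly larger than $F$ whenever $N\ge2$.

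Theorem A rests on the next result, which also covers odd dimensions and arbitrary singular sets. Define the strictly increasing function
$$\mathcal V_k(M)=\int_0^\infty x^{n-1}\Big(\frac1{Y_0(x)}-\frac1{Y_M(x)}\Big)dx .$$

**Theorem B (mass–volume inequality).** *Let $n\ge3$ and $1\le k\le (n+1)/2$. Let $g$ be conformally hyperbolic, with $g^{-1}W_g\in\Gamma_k$ and $S_k(g)\ge1$ outside $Z$. Then*
$$0\le V(g)\le\mathcal V_k(M),\qquad M=2k(n+1)\,\mathfrak m .$$
*The upper bound is optimal for every $M$. Equality in it forces $g=g_M$, up to an isometry of $\mathbb H^n$.*

The cone term in Theorem A is also optimal in the regime of many small cone points.

**Theorem C (optimality).** *Let $n=2k\ge4$ and $B>0$. There is a sequence of conic metrics with $S_k\ge1$ and*
$$-m=\mathfrak m=\frac{(B(B+2))^{n/2}}{n(n+1)},$$
*along which $\max_i\beta_i\to0$ and $\sum_iG(\beta_i)\to G(B)$.*

For a fixed list of orders with $N\ge2$, the inequality is strict, and we do not determine the infimum of the mass.

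Finally, conformal flatness cannot be dropped. For $M<0$, formula (1.2) still defines a conformally hyperbolic end for large $x$, with the same formula for $f$.

**Theorem D (failure without conformal flatness).** *Let $n=4$, $k=2$, $M_0\ge0$ and $M_1\in\mathbb R$. There is a smooth metric $g$ on $(0,\infty)\times S^3$, with $g^{-1}W_g\in\Gamma_2$ and $\sigma_2(g^{-1}A_g)\equiv3/2$, that equals $g_{M_0}$ for small $x$ and $g_{M_1}$ for large $x$.*

Taking $M_0=0$ gives complete smooth metrics on $\mathbb R^4$ with $\sigma_2\equiv3/2$ and any prescribed mass $m\in\mathbb R$. They are conformally flat outside a compact shell.

**Method.** We replace $e^{n\phi}$ by its mean over spheres, which preserves both $m$ and $V$. Spherical averages are a classical tool for conformally invariant equations; see [HLT] for the positive cone. We do not need the average to preserve the negative cone condition a priori. Instead, we show that it preserves a family of linear inequalities implied by the curvature condition, and that this family makes the first integral of [CHY] monotone. A Gauss–Bonnet formula then converts volume into cone orders.

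## 2. Preliminaries

We use two standard facts [CNS]. First, $\Gamma_k$ is convex and $\sigma_k^{1/k}$ is concave on it. Second, $E'\ge E\in\Gamma_k$ implies $E'\in\Gamma_k$ and $\sigma_k(E')\ge\sigma_k(E)$. We also use the transformation law
$$W_{e^{2\phi}g}=W_{g}+2\nabla^2\phi-2\,d\phi\otimes d\phi+|d\phi|^2g ,\tag{2.1}$$
with derivatives and norms taken in $g$. We abbreviate $W[\phi]=h^{-1}W_{e^{2\phi}h}$.

**Lemma 1.** *If $\sigma_k(E)>0$ and the quadratic form of $E$ is positive definite on a hyperplane $e^\perp$, then $E\in\Gamma_k$.*

*Proof.* Take $|e|=1$. For $\lambda\ge0$,
$$\sigma_k(E+\lambda\, e\otimes e)=\sigma_k(E)+\lambda\,\sigma_{k-1}(E|_{e^\perp})>0.$$
For large $\lambda$, the endomorphism $E+\lambda\, e\otimes e$ is positive definite. ∎

### Radial metrics

Put $t=\log\tanh(r/2)\in(-\infty,0)$. Then
$$h=\sinh^2r\,(dt^2+g_S),\qquad \sinh r\,\sinh|t|=1,\qquad W_{dt^2+g_S}=dt^2-g_S .$$
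For a $C^1$ function $\mu(x)\ge0$, define $Y_\mu$ and $g_\mu$ by (1.2) with $\mu(x)$ in place of $M$. We regard $g_\mu=x^2(dt^2+g_S)$ as conformal to $h$ by setting
$$|t|=s_\mu(x):=\int_x^\infty\frac{d\xi}{\xi\,Y_\mu(\xi)},\qquad\text{so that}\qquad e^\phi=x\sinh s_\mu(x).$$
By (2.1), $g_\mu^{-1}W_{g_\mu}$ has tangential eigenvalue $b=(Y_\mu^2-1)/x^2=(1+\mu x^{-n})^{1/k}$ and radial eigenvalue $b+x\,db/dx$. Hence
$$S_k(g_\mu)=b^k+\frac xn\frac{d(b^k)}{dx}=1+\frac{1}{nx^{n-1}}\frac{d\mu}{dx}.\tag{2.2}$$
If $\mu$ is nondecreasing, then $S_k\ge1$, and Lemma 1 gives the cone condition.

For constant $M$ and $x\to\infty$ we have $1/Y_M=1/Y_0-(\frac M{2k}+o(1))x^{-n-1}$. Since $\sinh s_0(x)=1/x$, it follows that
$$x\sinh s_M(x)=1-\frac{M}{2k(n+1)}x^{-n}+o(x^{-n}).\tag{2.3}$$
This gives the value of $f$ stated after (1.2).

If $\mu$ is bounded, comparison with (2.3) shows that $\sinh r-x=O(x^{1-n})$. The integral of $1-e^{n\phi}$ over the ball of radius $r$, divided by $\omega$, equals
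$$\int_0^{\sinh r}\frac{\xi^{n-1}}{Y_0}\,d\xi-\int_0^x\frac{\xi^{n-1}}{Y_\mu}\,d\xi.$$
Letting $r\to\infty$ gives
$$V(g_\mu)=\int_0^\infty x^{n-1}\Big(\frac1{Y_0}-\frac1{Y_\mu}\Big)dx .\tag{2.4}$$
In particular $V(g_M)=\mathcal V_k(M)$.

For $M>0$, the behaviour of $g_M$ at $x=0$ depends on $k$.

- If $2k<n$, then $s_M(0)<\infty$, and $g_M$ satisfies (H1) with $Z$ a closed ball.
- If $2k=n$, then $(\log x)_t=Y_M\to1+\beta$ and $(\log x)_{tt}\to0$ as $t\to-\infty$, where $(\beta(\beta+2))^k=M$. So $g_M$ is conic of order $\beta$.
- If $2k=n+1$, then $\phi$ is bounded near $o$ but the curvature is not. So $g_M$ does not satisfy (H1), and the upper bound in Theorem B is strict for $M>0$.

When $n=2k$ we have $Y_M^2=1+(x^n+M)^{1/k}$. Substituting $u=x^n$ in the definition of $\mathcal V_k$, and then $u=(\xi(\xi+2))^k$, gives
$$\mathcal V_k(M)=\frac1n\int_0^M\frac{du}{\sqrt{1+u^{1/k}}}=G(\beta)\qquad\text{for } M=(\beta(\beta+2))^k .\tag{2.5}$$

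## 3. Linear inequalities and removal of the singular set

In §§3–4 we assume $1\le k\le(n+1)/2$. For $b\ge1$, a unit vector $e$ and a symmetric endomorphism $E$, put
$$\kappa(b)=\frac{n-k}k+\frac{n(k-1)}k\,b^{-k},\qquad 
\ell_{b,e}(E)=E(e,e)+\frac{\kappa(b)}{n-1}\operatorname{tr}(E|_{e^\perp}).$$
Note that $\ell_{1,e}$ is the trace. The restriction on $k$ gives
$$\frac{n-1}{n+1}\le\kappa(b)\le n-1,\qquad\text{hence}\qquad \frac{n+3}{n-1}\kappa(b)-1\ge\frac2{n+1}.\tag{3.1}$$

**Lemma 2.** *If $E\in\Gamma_k$ and $\sigma_k(E)\ge\binom nk$, then*
$$\ell_{b,e}(E)\ge n\,b^{1-k}\qquad\text{for all } b\ge1 \text{ and all unit vectors } e.\tag{3.2}$$

*Proof.* We have $\sigma_k(a,b,\dots,b)=\binom nk b^{k-1}(ka+(n-k)b)/n$. This equals $\binom nk$ when
$$a=\Phi(b):=\frac nk b^{1-k}-\frac{n-k}k b.$$
Let $E_0$ have eigenvalue $\Phi(b)$ on $e$ and eigenvalue $b$ on $e^\perp$. By Lemma 1, $E_0\in\Gamma_k$. Concavity of $\sigma_k^{1/k}$ then gives $D\sigma_k(E_0)(E-E_0)\ge0$.

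Since $\kappa=-\Phi'$, the functional $D\sigma_k(E_0)$ is a positive multiple of $\ell_{b,e}$. Finally, $\ell_{b,e}(E_0)=\Phi(b)+\kappa(b)b=nb^{1-k}$. ∎

Call a metric **weakly admissible** if $g^{-1}W_g$ satisfies (3.2) wherever it is defined. For the rest of this section, $g=e^{2\phi}h$ is conformally hyperbolic and weakly admissible.

**The sign of $\phi$.** If $\phi$ were positive somewhere, it would have a positive maximum. At that point $W[\phi]\le I$, so $\operatorname{tr}(g^{-1}W_g)\le ne^{-2\phi}<n$. This contradicts (3.2) with $b=1$. Hence $\phi\le0$, $f\le0$ and $V(g)\ge0$.

**Change of base point.** Move the base point to a point $p$ at distance $d$ from $o$ in the direction $e$, and mark the new quantities with a hat. By the hyperbolic law of cosines,
$$\frac{\sinh\hat r}{\sinh r}\to\lambda(\theta):=\cosh d-(e\cdot\theta)\sinh d=\frac{|\theta-p|^2}{1-|p|^2}$$
uniformly as $r\to\infty$. The new round metric at infinity is $\lambda^{-2}g_S$. So (H1) is preserved, and
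$$\hat f=\lambda^nf,\qquad \hat m=\frac1\omega\int_{S^{n-1}}\lambda f .\tag{3.3}$$
As $f$ is continuous and nonpositive, either $f\equiv0$ or $|\frac1\omega\int f\theta|<-m$. In both cases the minimum of $-\hat m$ over $p$ is attained and equals $\mathfrak m$. The quantity $V(g)$ does not depend on the base point.

**Lemma 3.** *For each $L\ge1$ there is $\phi_L\in C^2(\mathbb H^n)$ such that $e^{2\phi_L}h$ is weakly admissible, $\phi_L=\phi$ where $\phi\ge-L$, and $\phi\le\phi_L\le-L$ elsewhere.*

*Proof.* Choose a smooth function $\chi$ that is constant on $(-\infty,-1]$, equals $\xi$ for $\xi\ge0$, and satisfies
$$0\le\chi'\le1,\qquad \chi''\ge n\chi'(1-\chi').$$
For example, take $\chi'(\xi)=\big(1+\exp(\frac n\xi+\frac n{\xi+1})\big)^{-1}$ on $(-1,0)$. Put $\phi_L=\chi(\phi+L)-L$. This function is constant near $Z$, so it extends to a $C^2$ function on $\mathbb H^n$. Only weak admissibility needs proof.

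Write $q=\chi'(\phi+L)$. By (2.1),
$$W[\phi_L]=qW[\phi]+(1-q)I+2\chi''\,d\phi\otimes d\phi+q(1-q)\big(2\,d\phi\otimes d\phi-|d\phi|^2I\big).$$
Fix $\ell=\ell_{b,e}$ and $\kappa=\kappa(b)$. Since $\kappa\le n-1$, we have $\ell(d\phi\otimes d\phi)\ge\frac\kappa{n-1}|d\phi|^2$. Also $\ell(I)=1+\kappa$. By (3.1), the last two terms therefore contribute at least
$$q(1-q)\Big(\frac{n+3}{n-1}\kappa-1\Big)|d\phi|^2\ge0 .$$
The identity $I$ satisfies (3.2) by Lemma 2. Thus
$$\ell(W[\phi_L])\ge nb^{1-k}\big(qe^{2\phi}+1-q\big).$$

It remains to show that $qe^{2\phi}+1-q\ge e^{2\phi_L}$. This is clear unless $\xi=\phi+L$ lies in $(-1,0)$. In that case
$$0\le\phi_L-\phi=\int_\xi^0(1-\chi')\le1-q,\qquad \phi_L\le-L.$$
Therefore
$$e^{2\phi_L}-qe^{2\phi}=(e^{2\phi_L}-e^{2\phi})+(1-q)e^{2\phi}\le3e^{-2L}(1-q)\le1-q.\qquad∎$$

## 4. Proof of Theorem B

Write $g=e^{2v}(dt^2+g_S)$, so that $v=\phi+\log\sinh r$. On each sphere $\{t=\text{const}\}$ that does not meet $Z$, define
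$$x(t)=\Big(\frac1\omega\int_{S^{n-1}}e^{nv}\Big)^{1/n},\qquad y=\frac{x'}x,\qquad 
\langle\psi\rangle=\frac{\int_{S^{n-1}}\psi\, e^{nv}}{\int_{S^{n-1}}e^{nv}},\qquad 
\Theta=\langle|\nabla_Sv|^2\rangle .$$
In this section primes denote $d/dt$. The monotone quantity is
$$\mu=x^{n-2k}(y^2-1)^k-x^n .$$

**Proposition 4.** *Let $g$ be conformally hyperbolic and weakly admissible, with $Z=\emptyset$. Then $y\ge\sqrt{1+x^2}$, and*
$$\mu'\ge\frac{2k}{n+1}\,y\,x^{n-2}\,\Theta\ge0,\qquad 0\le\mu\le-2k(n+1)\,m .\tag{4.1}$$
*If $\mu$ is regarded as a function of $x$, then $V(g)=V(g_\mu)$.*

*Proof.* **Step 1: averaging.** Fix $b\ge1$ and let $\kappa=\kappa(b)$. By (2.1), inequality (3.2) in the radial direction reads
$$2v_{tt}+(\kappa-1)(v_t^2-1)+\frac{2\kappa}{n-1}\Delta_Sv+\Big(1+\frac{n-3}{n-1}\kappa\Big)|\nabla_Sv|^2\ \ge\ nb^{1-k}e^{2v}.\tag{4.2}$$
Put $P=\langle(v_t-y)^2\rangle$. Differentiating under the integral sign and integrating by parts on the sphere, we find
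$$\langle v_t\rangle=y,\qquad \langle v_t^2\rangle=y^2+P,\qquad \langle v_{tt}\rangle=y'-nP,\qquad \langle\Delta_Sv\rangle=-n\Theta .$$
Hölder's inequality gives $\langle e^{2v}\rangle\ge x^2$. Applying $\langle\cdot\rangle$ to (4.2) yields
$$2y'+(\kappa-1)(y^2-1)-nb^{1-k}x^2\ \ge\ (2n+1-\kappa)P+\Big(\frac{n+3}{n-1}\kappa-1\Big)\Theta\ \ge\ \frac{2\Theta}{n+1},\tag{4.3}$$
where the last step is (3.1). This holds for every $t$ and every $b\ge1$.

**Step 2: the choice $b=1$.** Let $\mu_1=x^{n-2}(y^2-1)-x^n$. Then
$$\mu_1'=yx^{n-2}\big[2y'+(n-2)(y^2-1)-nx^2\big].$$
The bracket is nonnegative by (4.3) with $b=1$. Since $v_t=\cosh r+\phi_r\sinh r$, we have $x\to0$, $y\to1$ and $\mu_1\to0$ as $t\to-\infty$.

Let $(-\infty,t_*)$ be the maximal interval on which $y>0$. On it $\mu_1\ge0$, that is, $y\ge\sqrt{1+x^2}$. So $y$ cannot reach zero, and $t_*=0$.

**Step 3: the choice $b=(y^2-1)/x^2$.** By Step 2 this number is at least $1$, so it may be used in (4.3) at each $t$. Also $\mu=x^n(b^k-1)\ge0$. Direct differentiation gives
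$$\begin{aligned}
\mu'&=k\,y\,x^{n-2}b^{k-1}\Big[2y'+\frac{n-2k}k(y^2-1)-\frac nkb^{1-k}x^2\Big]\\
&=k\,y\,x^{n-2}b^{k-1}\Big[2y'+(\kappa(b)-1)(y^2-1)-nb^{1-k}x^2\Big].
\end{aligned}$$
The lower bound for $\mu'$ now follows from (4.3).

**Step 4: the mass.** By (H1),
$$x\sinh|t|=\Big(\frac1\omega\int_{S^{n-1}} e^{n\phi}\Big)^{1/n}=1+m\,x^{-n}+o(x^{-n})\qquad\text{as } t\to0.\tag{4.4}$$
So $x$ is an increasing diffeomorphism from $(-\infty,0)$ onto $(0,\infty)$. The definition of $\mu$ says that $y=Y_\mu(x)$. Hence $|t|=s_\mu(x)$ and $x^2(dt^2+g_S)=g_\mu$. By the definition of $x$, every ball centred at $o$ has the same volume for $g$ and for $g_\mu$. Thus $V(g)=V(g_\mu)$.

Let $M'$ be any value of $\mu$. By monotonicity, $|t|=s_\mu(x)\le s_{M'}(x)$ for large $x$. Comparing (4.4) with (2.3) gives $M'\le-2k(n+1)m$. ∎

**The inequality.** Let $g$ be as in Theorem B. It is weakly admissible by Lemma 2. Choose the base point so that $-m=\mathfrak m$.

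Let $g^L=e^{2\phi_L}h$ be given by Lemma 3, and let $\mu^L$ be its monotone quantity. The metrics $g^L$ agree with $g$ outside a fixed compact set. So they have mass $m$, and $V(g^L)\to V(g)$ by dominated convergence. By Proposition 4 and (2.4), $\mu^L\le M$ and
$$\mathcal V_k(M)-V(g^L)=\int_0^\infty x^{n-1}\Big(\frac1{Y_{\mu^L}}-\frac1{Y_M}\Big)dx\ \ge0 .\tag{4.5}$$
Letting $L\to\infty$ proves the inequality.

**Rigidity.** Suppose $V(g)=\mathcal V_k(M)$. Let $r_0$ be the maximum of $r$ on $Z\cup\{o\}$, and fix $r_1>r_0$.

For large $L$ we have $\phi_L=\phi$ on $\{r\ge r_1\}$. The part of the integral (4.5) coming from this region is then independent of $L$. The integrand is nonnegative and the whole integral tends to $0$, so $\mu\equiv M$ on $\{r\ge r_1\}$. By (4.1), $\Theta\equiv0$ there. Since $r_1$ was arbitrary, $g$ is radial and equals $g_M$ on $\{r>r_0\}$.

If $r_0=0$, we are done. If $r_0>0$, the sphere $\{r=r_0\}$ meets $Z$, so $x\to0$ as $r\downarrow r_0$. The region $\{r>r_0\}$ is then the whole of $g_M$. The equality $V(g)=V(g_M)$ forces $e^{n\phi}=0$ on $\{r\le r_0\}$. Thus $g=g_M$.

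**Optimality.** Take $\mu$ smooth and nondecreasing, equal to $0$ near $x=0$ and to $M$ for $x\ge\varepsilon$. Then $g_\mu$ is smooth on $\mathbb H^n$, satisfies the hypotheses by (2.2), and has the same mass as $g_M$. By (2.4), $V(g_\mu)\to\mathcal V_k(M)$ as $\varepsilon\to0$. ∎

## 5. Proof of Theorem A

Let $n=2k$, and let $g$ be conic with $S_k(g)\ge1$. On the spheres $\{r=R\}$, the tangential part of $\nabla^2\phi$ is $\nabla^2_S\phi+\phi_r\sinh R\cosh R\,g_S$. By (H3), the tangential block of $W[\phi]$ therefore tends to the identity as $R\to\infty$. Lemma 1 gives $W[\phi]\in\Gamma_k$ for large $r$. Since $\sigma_k(W[\phi])>0$ on the connected set $\mathbb H^n\setminus Z$, the cone condition holds everywhere. So Theorem B applies.

The next formula is an asymptotically hyperbolic version of the conic Gauss–Bonnet–Chern formula of [FW1].

**Proposition 5.** *We have*
$$V(g)=\sum_iG(\beta_i)+\frac1\omega\int(S_k(g)-1)\,dv_g .$$

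*Proof.* Let $T_{k-1}(E)=D\sigma_k(E)$ be the Newton tensor. It satisfies $T_{k-1}(E)(e,e)=\sigma_{k-1}(E|_{e^\perp})$ for unit $e$. For a smooth locally conformally flat metric, $T_{k-1}(g^{-1}A_g)$ is divergence free [V].

Since $n=2k$, we have $\sigma_k(g^{-1}W_g)\,dv_g=\sigma_k(W[\phi])\,dv_h$. By (2.1), a variation $\psi$ of $\phi$ changes $W_g$ to first order by $2\nabla^2_g\psi$. It therefore changes this $n$-form by $2\operatorname{div}_g\big(T_{k-1}(g^{-1}W_g)\nabla_g\psi\big)dv_g$.

Integrate over a smooth bounded domain $\Omega$ and along the path $\phi_\tau=(1-\tau)\phi_0+\tau\phi_1$. The conformal factors in the boundary term cancel, and we obtain
$$\int_\Omega\big(\sigma_k(W[\phi_1])-\sigma_k(W[\phi_0])\big)dv_h
=2\int_0^1\!\!\int_{\partial\Omega}T_{k-1}(W[\phi_\tau])\big(\nabla(\phi_1-\phi_0),\nu\big)\,dA\,d\tau ,\tag{5.1}$$
where $\nu$ is the outward normal and everything is taken with respect to $h$. By approximation, (5.1) holds for $\phi_0,\phi_1\in C^2(\overline\Omega)$.

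Take $\Omega=\{r<R\}\setminus\bigcup_i\{\rho_i\le\varepsilon\}$. Choose $\psi\in C^2(\overline\Omega)$ equal to $\phi$ on $\{r\le R-1\}$, and equal to the $r$-independent function $\phi(R,\theta)$ near $\{r=R\}$. Apply (5.1) to the pairs $(0,\psi)$ and $(\psi,\phi)$, and add the results.

*The outer boundary.* For the first pair, the Hessian of $\psi$ on $\{r=R\}$ involves only $\nabla_S\phi$ and $\nabla_S^2\phi$. So $W[\tau\psi]$ is bounded there, uniformly in $R$, by (H3). For the second pair, $\nabla(\phi-\psi)=\phi_r\nu$ on $\{r=R\}$. Hence only the tangential block of $W[\phi_\tau]$ enters, and it too is bounded. Both contributions are
$$O\Big(e^{(n-1)R}\sup_{r=R}|\nabla\phi|\Big)=o(1).$$

*The inner boundaries.* Only the first pair contributes. By (H2),
$$\rho_i^2\,W[\tau\phi]=\tau\beta_i(\tau\beta_i+2)\,(I-2\,d\rho_i\otimes d\rho_i)+o(1),\qquad \rho_i\nabla\phi=\beta_i\nabla\rho_i+o(1),$$
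uniformly in $\tau$. Here $\nu=-\nabla\rho_i$. As $\varepsilon\to0$, the contribution of $p_i$ tends to
$$-2\binom{n-1}{k-1}\omega\int_0^1\beta_i\big(\tau\beta_i(\tau\beta_i+2)\big)^{k-1}d\tau=-\binom nk\,\omega\,G(\beta_i).$$

Dividing by $\binom nk$ and rearranging, we get
$$\int_\Omega(S_k-1)\,dv_g=\int_\Omega(1-e^{n\phi})\,dv_h-\omega\sum_iG(\beta_i)+o(1).$$
Now let $\varepsilon\to0$ and $R\to\infty$, using monotone convergence on the left. ∎

Proposition 5, formula (2.5) and Theorem B give
$$\mathcal V_k\big((B(B+2))^k\big)=G(B)=V(g)\le\mathcal V_k\big(n(n+1)\mathfrak m\big).$$
Since $\mathcal V_k$ is strictly increasing, this proves (1.3). Equality forces $g=g_M$ by Theorem B, and each $g_M$ gives equality by §2.

For (1.4) we use the standard comparison argument in the negative cone (cf. [GLN]). Take $p_i$ as base point. For $0<\beta<\beta_i$, let $e^{2\varphi}h$ be the metric (1.2) with a cone point of order $\beta$ at $p_i$. By (H2), $\phi-\varphi\to-\infty$ at every cone point, and by (H1), $\phi-\varphi\to0$ at infinity. At a positive maximum of $\phi-\varphi$ we would have $W[\phi]\le W[\varphi]$, and so
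$$\binom nk e^{n\phi}\le\sigma_k(W[\phi])\le\sigma_k(W[\varphi])=\binom nke^{n\varphi},$$
a contradiction. Hence $\phi\le\varphi$, which gives $-\hat f\ge(\beta(\beta+2))^k/(n(n+1))$. Let $\beta\uparrow\beta_i$ and use (3.3). This proves Theorem A. ∎

## 6. Optimality, and comparison with Fang–Wei

### Proof of Theorem C

We adapt the "Swiss cheese" construction of Einstein and Straus [ES]. Let $M=(B(B+2))^k$, and fix $\varepsilon\in(0,1)$ and $c>0$.

Choose a smooth nondecreasing $\mu$ with $\mu=cx^n$ while $cx^n\le(1-\varepsilon)M$, and $\mu=M$ for large $x$. On $\Omega=\{cx^n<(1-\varepsilon)M\}$ we have $Y_\mu^2=1+(1+c)^{1/k}x^2$. So $g_\mu$ is smooth on $\mathbb H^n$, and $(\Omega,g_\mu)$ is a geodesic ball of constant negative curvature. By (2.5),
$$\frac c\omega\operatorname{Vol}(\Omega)=\frac1n\int_0^{(1-\varepsilon)M}\frac{du}{\sqrt{1+((1+1/c)u)^{1/k}}}\ \longrightarrow\ \mathcal V_k((1-\varepsilon)M)\qquad\text{as } c\to\infty.\tag{6.1}$$

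By Vitali's covering theorem, there are finitely many disjoint closed $g_\mu$-geodesic balls $\Omega_i\subset\Omega$ of total volume at least $(1-\varepsilon)\operatorname{Vol}(\Omega)$. We may take their area radii $x_i$ so small that $cx_i^n\le(\varepsilon(\varepsilon+2))^k$. In polar coordinates about its own centre, $\Omega_i$ carries the metric $g_{cx^n}$ with $x\le x_i$. In particular $\operatorname{Vol}(\Omega_i)\le\omega x_i^n/n$.

Replace the metric on $\Omega_i$ by $g_{\mu_i}$, where $\mu_i$ is smooth and nondecreasing, equals $(1-\varepsilon)cx_i^n$ near $0$, and equals $cx^n$ near $x_i$. To do this conformally, identify both the old and the new punctured ball with a half-cylinder through $t=-\int_x^{x_i}d\xi/(\xi Y)$. The two metrics are then conformal, and they agree near $\partial\Omega_i$.

The resulting metric is conformal to $h$, is smooth away from the centres of the $\Omega_i$, and equals $g_M$ outside a compact set. It has $S_k\ge1$ by (2.2). By §2 it is conic, with $(\beta_i(\beta_i+2))^k=(1-\varepsilon)cx_i^n$. Thus $\beta_i<\varepsilon$, and (2.5) gives
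$$\sum_iG(\beta_i)\ge\sum_i\frac{(1-\varepsilon)cx_i^n}{n(1+\varepsilon)}\ge\frac{(1-\varepsilon)^2}{1+\varepsilon}\cdot\frac c\omega\operatorname{Vol}(\Omega).$$
By (6.1), the right side tends to $G(B)$ if we let first $c\to\infty$ and then $\varepsilon\to0$. On the other hand, $\sum_iG(\beta_i)\le G(B)$ by Theorem A. ∎

### Comparison in dimension four

For $n=4$ we have $3G(\beta)=\beta^3+3\beta^2$, which gives (1.5). Put $D=\sum_i(\beta_i^3+3\beta_i^2)=B_0^3+3B_0^2$. Substituting $\sum_i\beta_i^2=(D-z^3)/3$ in (1.1), we find
$$20F=\Pi(z),\qquad \Pi(\xi):=\tfrac19\xi^4+\tfrac89D\xi+\tfrac43D,\qquad \Pi(B_0)=B_0^2(B_0+2)^2 .$$
If $N\ge2$, then $z^2<\sum_i\beta_i^2$. Hence $z^3+3z^2<D$, so $z<B_0$. Since $\Pi$ is strictly increasing on $[0,\infty)$, the bound (1.5) is strictly stronger than (1.1).

Along the sequence of Theorem C we have $B_0\to B$ and $z^3\le D\max_i\beta_i\to0$. Therefore
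$$20F\to4B^2+\tfrac43B^3,\qquad\text{whereas}\qquad B_0^2(B_0+2)^2\to4B^2+4B^3+B^4=-20m .$$
So (1.5) is asymptotically exact on these metrics, and its ratio to (1.1) is unbounded as $B\to\infty$.

## 7. Proof of Theorem D

Let $\eta_1,\eta_2,\eta_3$ be the standard left-invariant orthonormal coframe of the unit sphere $S^3$. For $\delta>0$ put $x=\delta^{-1/2}e^\tau$. In this section primes denote $d/d\tau$. Consider the metrics
$$g=\frac{d\tau^2}{Q(\tau)}+x^2\sum_{i=1}^3e^{2c_iw(\tau)}\eta_i^2,\qquad (c_1,c_2,c_3)=(-2,1,1).$$

**Curvature.** The level sets of $\tau$ are Berger spheres. Their principal curvatures are $\lambda_i=\sqrt Q\,(1+c_iw')$, with sum $H=3\sqrt Q$. Their Ricci eigenvalues are $R_i=x^{-2}(2K+c_iJ)$, where
$$K=\tfrac13(4e^{-2w}-e^{-8w})=1+O(w^2),\qquad J=\tfrac43(e^{-2w}-e^{-8w})=O(w).$$
The Ricci tensor of $g$ is diagonal in the corresponding orthonormal frame, with
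$$\mathrm{Ric}_{00}=-\sqrt Q\,H'-\sum_i\lambda_i^2,\qquad \mathrm{Ric}_{ii}=R_i-\sqrt Q\,\lambda_i'-H\lambda_i.$$
Thus $-\mathrm{Ric}_{00}=\alpha$ and $-\mathrm{Ric}_{ii}=\gamma+c_iU$, where
$$\alpha=\tfrac32Q'+3Q+6Qw'^2,\qquad \gamma=\tfrac12Q'+3Q-2x^{-2}K,\qquad U=Qw''+(3Q+\tfrac12Q')w'-x^{-2}J .$$
In dimension four, $S_2=\frac1{36}R_g^2-\frac1{12}|\mathrm{Ric}|^2$, which here equals $\frac1{18}\alpha(3\gamma-\alpha)-\frac12U^2$. So
$$S_2(g)=\big(\tfrac12Q'+Q+2Qw'^2\big)\big(Q-Qw'^2-x^{-2}K\big)-\tfrac12U^2 .\tag{7.1}$$

Put $b=Q-x^{-2}$. On an interval where $w=0$, formula (7.1) becomes $S_2=b^2+\frac12bb'$. There, $S_2=1$ says that $x^4(b^2-1)$ is a constant $M$, and if $b>0$ then $g=g_M$.

**Solving the equation.** Fix $\Lambda>0$ and $w_0\in C_c^\infty(0,\Lambda)$, and let $w=\varepsilon w_0$. Since $x^{-2}=\delta e^{-2\tau}$, the equation $S_2=1$ is a first-order equation for $b$ that depends smoothly on $(\varepsilon,\delta)$, including at $\delta=0$. At $\varepsilon=\delta=0$ it has the solution $b\equiv1$, along which $\partial S_2/\partial b'=\frac12$.

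Hence for small $(\varepsilon,\delta)$ there is a solution on $[0,\Lambda]$ with $b(0)=(1+M_0\delta^2)^{1/2}$. It is close to $1$ and depends smoothly on the parameters. For $\delta>0$, the metric equals $g_{M_0}$ near $\tau=0$ and equals some $g_{M(\varepsilon,\delta)}$ near $\tau=\Lambda$. We extend it by these two metrics to $(0,\infty)\times S^3$. The cone condition holds for small $x$, and hence everywhere by connectedness.

**The change of mass.** At $\varepsilon=0$ we have $e^{4\tau}(b^2-1)\equiv M_0\delta^2$. The $\varepsilon$-derivative of (7.1) at fixed $Q$ vanishes at $\varepsilon=0$, so $\partial_\varepsilon b=0$ there. Hence
$$e^{4\Lambda}(b(\Lambda)^2-1)=M_0\delta^2+\varepsilon^2\Psi(\varepsilon,\delta)$$
for a smooth function $\Psi$. Equivalently,
$$M(\varepsilon,\delta)=M_0+\frac{\varepsilon^2}{\delta^2}\,\Psi(\varepsilon,\delta).\tag{7.2}$$

To compute $\Psi(0,0)$, set $\delta=0$. Then $Q=b=1+O(\varepsilon^2)$ in $C^1$, and (7.1) gives
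$$\big(e^{4\tau}(b^2-1)\big)'=2\varepsilon^2e^{4\tau}\big[(w_0''+3w_0')^2-2w_0'^2\big]+O(\varepsilon^3).$$
With $\zeta=e^{2\tau}w_0'$, this yields
$$\Psi(0,0)=2\int_0^\Lambda\big[(\zeta'+\zeta)^2-2\zeta^2\big]d\tau=2\int_0^\Lambda(\zeta'^2-\zeta^2)\,d\tau .$$
Now fix $0\ne u\in C_c^\infty(0,1)$ and take $w_0=e^{-2\tau}u(\tau/\Lambda)$. Writing dots for derivatives of $u$, we get
$$\tfrac12\Psi(0,0)=\Lambda^{-3}\!\int_0^1\ddot u^2+3\Lambda^{-1}\!\int_0^1\dot u^2-4\Lambda\int_0^1u^2 .$$
This is positive for small $\Lambda$ and negative for large $\Lambda$.

If $M_1=M_0$ there is nothing to prove. Otherwise, choose $\Lambda$ so that $\Psi(0,0)$ has the sign of $M_1-M_0$, and put $\varepsilon=a\delta$. By (7.2),
$$M(a\delta,\delta)\to M_0+a^2\Psi(0,0)\qquad\text{as }\delta\to0,$$
uniformly for bounded $a$. For small $\delta>0$, the intermediate value theorem therefore gives an $a$ with $M(a\delta,\delta)=M_1$. ∎
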